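\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\pa{\partial}
\def\ab{$(\alpha,\beta)$}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\ip#1#2{\langle #1,#2\rangle}

\title[$(\alpha,\beta)$-metrics of constant flag curvature]
{The classification of $(\alpha,\beta)$-metrics of constant flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Bao--Robles--Shen classification of Randers metrics of constant flag curvature to all strongly convex \ab-metrics in dimension at least three. More generally, we prove that such a metric of scalar flag curvature is either Randers or locally projectively flat, as Yang conjectured. A related conjecture of Yu and Zhu, for general \ab-metrics, is shown to be false.
\end{abstract}

\maketitle

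\section{Introduction}

\subsection{Purpose}

An \ab-metric is a Finsler metric $F=\alpha\,\phi(\beta/\alpha)$, built from a Riemannian norm $\alpha$, a 1-form $\beta$ and a smooth function $\phi$. The choice $\phi=1+s$ gives the Randers metrics. Bao, Robles and Shen \cite{BRS} classified the Randers metrics of constant flag curvature by means of Zermelo navigation. This paper addresses three questions which arise when $\phi$ is left arbitrary. All metrics are smooth and strongly convex in every direction, and Riemannian metrics count as Randers metrics.

The first question is which \ab-metrics have constant flag curvature $K$. In dimension $n\geqslant3$, only two families need to be added to the list of \cite{BRS}:
\begin{itemize}
\item the locally Minkowski \ab-metrics;
\item the metrics locally isometric to a constant multiple of Berwald's metric \cite{Be} on the unit ball, or of its reverse.
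\end{itemize}
Both have $K=0$. So when $K\neq0$, navigation on Riemannian space forms accounts for every \ab-metric. This is Theorem \ref{main}. The answer was previously known for projectively flat metrics, by Li and Shen \cite{LS}, and for special $\phi$, notably $(1+s)^2$ by Zhou \cite{Z}; see also \cite{SYu}.

The second question concerns \emph{scalar} flag curvature, where $K$ may depend on the point and the flagpole. Feng \cite{Fe} has recently found the local form of all such Randers metrics for $n\geqslant3$. In these dimensions, scalar flag curvature was shown to imply projective flatness by Shen and Yang \cite{SYa} for $\phi=(1+s)^2$, and by Yang \cite{Ya1} for $\phi=1+as\pm s^2$. Yang conjectured that the same holds for every \ab-metric that is not of Randers or Kropina type. Theorem \ref{scalar} proves this for all strongly convex metrics. (The conjecture also allows singular metrics, which we do not treat.) The projectively flat \ab-metrics were described by Shen \cite{S} and Yu \cite{Yu}, so \cite{Fe,S,Yu} between them contain every \ab-metric of scalar flag curvature with $n\geqslant 3$.

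The third question is whether the hypotheses can be relaxed.
\begin{itemize}
\item Theorem \ref{main} fails for $n=2$. Examples are found among the square-root metrics of Yang \cite{Ya2}.
\item Both theorems fail for \emph{general} \ab-metrics $\alpha\,\phi(\|\beta\|^2,\beta/\alpha)$. Yu and Zhu \cite{YZ} conjectured that those of constant flag curvature are Randers or locally projectively flat. Theorem \ref{counter} gives geodesically complete counterexamples on $\R^n$, with $K=0$, depending on a function of one variable.
\end{itemize}

Two ingredients are borrowed. One is the Jacobi equation for the trace-free Cartan tensor, which goes back to Akbar-Zadeh \cite{AZ} and which Mo and Shen \cite{MS} used on closed manifolds; here it is used locally. The other is the isolation of the highest pole in a curvature identity, as done for a fixed $\phi$ in \cite{SYa}.

\subsection{Summary of contents}

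Section 2 computes the Cartan tensor and the rate at which its axis turns along a geodesic. In \S3 we show that the axis cannot turn unless $F$ is Randers, and deduce that $\alpha$ is a warped product. Scalar flag curvature is settled in \S4, and constant flag curvature in \S5. The counterexamples occupy \S6. Two algebraic lemmas, which compensate for $\phi$ being unknown and merely smooth, are placed in the Appendix (\S7).

\section{The Cartan tensor of an \ab-metric}

\subsection{Notation and standard facts}

Through \S5, $F$ is an \ab-metric of scalar flag curvature $K$ on a connected manifold $M$ of dimension $n\geqslant3$. The symbols $\ip{\,}{}$ and $\nabla$ refer to $\alpha$. Put $b:=\|\beta\|$, $s:=\beta/\alpha$, and
\[
p:=\phi-s\phi',\quad q:=\frac{\phi'}p,\quad \psi:=\frac{\phi''}p,\quad
\Delta:=1+(b^2-s^2)\psi,\quad m:=\psi'+2s\psi^2 .
\]
Then $p'=-s\psi p$, $1+sq=\phi/p$ and $q'=(1+sq)\psi$. We quote the following.
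\begin{itemize}
\item Strong convexity means that $\phi,p,\Delta>0$ for $|s|\leqslant b$ \cite{CS}.
\item Let $r_{ij}$, $s_{ij}$ be the symmetric and skew parts of $\nabla_jb_i$, let $s_j:=b^is_{ij}$, and let an index $0$ denote contraction with $y$. The spray coefficients satisfy \cite{CS}
\begin{equation}\label{spray}
G^i\equiv G^i_\alpha+\alpha q\,s^i{}_0+\frac{\psi}{2\Delta}(r_{00}-2\alpha q s_0)\,b^i \pmod{y^i}.
\end{equation}
\item Let $A_{ijk}:=\frac14F\,(F^2)_{y^iy^jy^k}$ be the Cartan tensor, and let a dot denote covariant differentiation along a unit speed $F$-geodesic. Then \cite{AZ,MS}
\begin{equation}\label{AZ}
\ddot A_{ijk}+KA_{ijk}=-\tfrac13F^2\,(K_{y^i}F_{y^jy^k}+K_{y^j}F_{y^ky^i}+K_{y^k}F_{y^iy^j}).
\end{equation}
\item For $n\geqslant3$, a Finsler metric is locally projectively flat exactly when it has scalar flag curvature and zero Douglas tensor \cite{D}; see \cite[\S2]{SYa}. The Douglas tensor vanishes at $x$ exactly when $G^i(x,\cdot)$ is quadratic modulo $y^i$.
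\end{itemize}

If $m\equiv0$ on $(-b(x),b(x))$, then $\psi=k/(1+ks^2)$ there, with $k=\psi(0)$, and $F=\phi(0)\sqrt{\alpha^2+k\beta^2}+\phi'(0)\beta$ at $x$. This is a Randers norm, since $1+kb^2$ is a value of $\Delta$. We therefore work on the open set
\[
U:=\{x:\ b(x)>0\ \text{ and }\ m\not\equiv0\ \text{on}\ (-b(x),b(x))\}.
\]
On $U$, let $B:=\beta^\sharp/b$ and $\mathcal H:=\ker\beta$. Vectors $y\neq\pm B$ with $\alpha(y)=1$ are written
\[
y=\sigma B+w,\qquad w\in\mathcal H,\qquad \sigma=s/b,\qquad u:=|w|=\sqrt{1-\sigma^2}.
\]
For later use, note that
\begin{equation}\label{up}
\pa_s\log(up)=-\frac{\sigma\Delta}{bu^2},\qquad \pa_b\log(up)=\frac{\sigma^2}{bu^2}.
\end{equation}

\subsection{The axis of the Cartan tensor}

The angular metric $g:=FF_{yy}$ and the cubic form $A$ live on $T_xM/\R y$, which we identify with the $\alpha$-orthogonal complement of $y$. For $Z\perp y$, expand $F(y+tZ)$ to third order in $t$. The second and third derivatives at $t=0$ are $p|Z|^2+\phi''\beta(Z)^2$ and $\phi'''\beta(Z)^3-3s\phi''|Z|^2\beta(Z)$. Since $\phi'''+3s\phi''\psi=pm$, we obtain
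\[
g=\phi p\,(|Z|^2+\psi\beta(Z)^2),\qquad
2A=\phi^2pm\,\beta(Z)^3+3(\phi'-s\psi\phi)\,\beta(Z)\,g .
\]
The class of $B$ has $g$-length $u\sqrt{\phi p\Delta}$. Call its normalization $e$ the \emph{axis}, and set $\epsilon:=g(e,\cdot)$. Then
\begin{equation}\label{cartan}
\begin{gathered}
2A=A_1\epsilon^3+3A_2\,\epsilon\, g,\\
A_1=\sqrt{\frac\phi p}\;m\Big(\frac{b^2-s^2}{\Delta}\Big)^{3/2},\qquad
A_2=\sqrt{\frac\phi p}\,\Big(\frac{\phi'}\phi-s\psi\Big)\Big(\frac{b^2-s^2}{\Delta}\Big)^{1/2}.
\end{gathered}
\end{equation}

Since $g$ is parallel along geodesics, \eqref{AZ} says that the cubic form $(A_1\epsilon^3)^{\cdot\cdot}+KA_1\epsilon^3$ is divisible by $g$. It therefore vanishes on $e+iZ$, for every $g$-unit $Z$ orthogonal to $e$. On this vector, $\epsilon=1$, $\dot\epsilon=ig(\dot e,Z)$ and $\ddot\epsilon=-g(\dot e,\dot e)+ig(\ddot e,Z)$. Hence
\[
\ddot A_1+\{K-3g(\dot e,\dot e)-6g(\dot e,Z)^2\}A_1=0,\qquad
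2\dot A_1\,g(\dot e,Z)+A_1\,g(\ddot e,Z)=0 .
\]
If $n\geqslant4$, then $Z$ ranges over a sphere of positive dimension, on which $g(\dot e,Z)^2$ is constant only when $\dot e=0$. If $n=3$, write $\dot e=\omega Z$. We have proved:

\begin{lemma}\label{turn}
If $n\geqslant4$, then $\dot e=0$ wherever $m(s)\neq0$. If $n=3$, then $A_1^2\omega$ is constant along geodesics, and $\ddot A_1+(K-9\omega^2)A_1=0$.
\end{lemma}

\subsection{How the axis turns}

For $w\in\mathcal H$, write $\nabla_wB=Sw+\Omega w$, with $S$ symmetric and $\Omega$ skew on $\mathcal H$. Put $\kappa:=\nabla_BB$ and $V:=\nabla^{\mathcal H}b-b\kappa$, where $\nabla^{\mathcal H}b$ is the $\mathcal H$-component of the gradient. For $Z\in\mathcal H$,
\begin{equation}\label{skew}
s_{ij}Z^iy^j=b\ip{\Omega w}Z-\tfrac12\ip yB\ip VZ .
\end{equation}
In particular $s_0=\frac12b\ip Vw$, and
\begin{equation}\label{rs}
r_{00}-2qs_0=(Bb)\sigma^2+b\ip{Sw}w+\ip{\mathbf c}w,\qquad
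\mathbf c:=2s\kappa+(\sigma-bq)V.
\end{equation}
By definition, $\phi\dot B=\nabla_yB+B^j\pa_{y^j}(G-G_\alpha)$. Modulo $y$ and $B$, only the term $\alpha qs^i{}_0$ of \eqref{spray} contributes. As $B^j\pa_{y^j}(\alpha q)=\sigma q+bu^2q'$, equation \eqref{skew} gives
\begin{equation}\label{t}
\begin{gathered}
\phi\dot B\equiv\mathbf t:=Sw+(1+sq)\Delta\,\Omega w+\mathbf d\pmod{y,B},\\
\mathbf d:=\sigma\kappa-\tfrac12\{(1+\sigma^2)q+su^2q'\}V .
\end{gathered}
\end{equation}
Thus $\dot e=0$ if and only if $\mathbf t\in\R w$. We also record that
\begin{equation}\label{cd}
2b^2\mathbf d=b\,\mathbf c-s(1+sq)\Delta V .
\end{equation}

\begin{lemma}\label{dzero}
Let $x\in U$. If $m\,\mathbf d=0$ for all $|s|<b(x)$, then $\kappa=V=0$ at $x$.
\end{lemma}

\begin{proof}
It suffices to show that $V=0$. Suppose not, and consider a maximal interval on which $s\,m\neq0$. There, $(1+\sigma^2)q+su^2q'$ is a constant multiple of $\sigma$. The solutions of this linear equation have the form $q=c_1s+c_2/s$, and for these
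\[
m=\frac{2c_2(1+2c_2)}{s^3(1+sq)^2}.
\]
So $c_2\neq0$, and $m$ cannot tend to zero at an endpoint. The interval must then reach $s=0$, where $q$ would be unbounded.
\end{proof}

\section{Reduction to a warped product}

We shall show that on $U$,
\begin{equation}\label{goal}
S=H\,\mathrm{Id}\ \text{ for a function } H,\qquad \Omega=0,\qquad\kappa=V=0 .
\end{equation}

\subsection{Dimension at least four}

Fix $s$ with $m(s)\neq0$. By Lemma \ref{turn}, $\mathbf t\in\R w$ for all $w$ of length $u$. Comparing $w$ with $-w$ shows that $\mathbf d=0$ and that $S+(1+sq)\Delta\Omega$ is scalar. With Lemma \ref{dzero}, this gives \eqref{goal}.

\subsection{Dimension three}

Choose a local orthonormal frame $Z_1,Z_2$ of $\mathcal H$, with connection form $\gamma:=\ip{\nabla Z_1}{Z_2}$. Let $\vartheta$ be the polar angle of $w$, let $w^\perp$ be the rotation of $w$ by $\pi/2$, and write $\Omega w=\Omega_0w^\perp$. For a vector or 1-form $Y$, put $Y_+:=Y_1-iY_2$, and put $\pa:=Z_1-iZ_2$. Then
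\begin{align*}
\ip Yw&=u\operatorname{Re}(Y_+e^{i\vartheta}),&
\ip Y{w^\perp}&=u\operatorname{Re}(iY_+e^{i\vartheta}),\\
\ip{Sw}w&=u^2\{H+\operatorname{Re}(S_+e^{2i\vartheta})\},&
\ip{Sw}{w^\perp}&=u^2\operatorname{Re}(iS_+e^{2i\vartheta}),
\end{align*}
where the second line defines $H$ and $S_+$.

Use $(x,s,\vartheta)$ as coordinates, and let $X$ differentiate along $F$-geodesics with respect to $\alpha$-arclength. By \eqref{spray}, these geodesics obey
\[
(\nabla_yy)^i=-2qs^i{}_0-\psi\Delta^{-1}(r_{00}-2qs_0)(b^i-sy^i).
\]
Consequently
\begin{equation}\label{X}
\begin{aligned}
Xs&=(r_{00}-2qs_0)/\Delta,\\
X\vartheta&=\sigma u^{-2}\ip{qV-\sigma\kappa-Sw}{w^\perp}-(2bq+\sigma)\Omega_0-\gamma(y).
\end{aligned}
\end{equation}
The first formula holds in every dimension. From \eqref{t}, $\omega=\ip{\mathbf t}{w^\perp}/(\phi u^2\sqrt\Delta)$. So Lemma \ref{turn} says that $X\mathcal I=0$, where
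\[
\mathcal I:=A_1^2\omega=b^2p\,\Phi\,\ip{\mathbf t}{w^\perp},\qquad
\Phi:=(b^2-s^2)^2m^2p^{-2}\Delta^{-7/2}.
\]
Both $\mathcal I$ and the coefficients of $X$ are trigonometric polynomials in $\vartheta$ of degree at most 2. We examine the Fourier modes of $X\mathcal I$ from the top down.

\subsubsection{The shear}

The coefficient of $e^{2i\vartheta}$ in $\mathcal I$ is $\frac i2S_+f$, with $f:=b^2u^2p\Phi$. By \eqref{rs} and \eqref{X}, the coefficient of $e^{4i\vartheta}$ in $X\mathcal I$ is
\[
\tfrac i4S_+^2\,\{bu^2\Delta^{-1}f_s+2\sigma f\}.
\]
In view of \eqref{up}, its vanishing means that $S_+^2\,\pa_s(\Phi/p)=0$. But $\Phi/p$ vanishes at $s=\pm b$ and is not identically zero. Hence $S_+=0$ on $U$.

\subsubsection{The vectors $\kappa$ and $V$}

Now $\mathcal I$ and $X$ have degree at most 1. Set
\[
C:=b\,\mathbf c_+=2bs\kappa_++(s-b^2q)V_+,\qquad D:=2b^2\mathbf d_+,\qquad
\mathcal Y:=\pa+\frac C{b\Delta}\pa_s .
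\]
Since $\pa b=V_++b\kappa_+$, equation \eqref{up} gives $\mathcal Y\log(up)=\sigma u^{-2}(qV_+-\sigma\kappa_+)$. The coefficient of $e^{i\vartheta}$ in $\mathcal I$ is $\frac i4up\,\Phi D$. So the coefficient of $e^{2i\vartheta}$ in $X\mathcal I$ is
\[
\tfrac i8u\,\{\mathcal Y-\mathcal Y\log(up)-i\gamma_+\}(up\,\Phi D),
\]
and we conclude that
\begin{equation}\label{mode2}
(\mathcal Y-i\gamma_+)(\Phi D)=0 .
\end{equation}

\emph{Suppose $b$ is constant near $x$.} Then $V=-b\kappa$, $C=b(s+b^2q)\kappa_+$, and $\Phi D=f(s)\kappa_+$ with $f(\pm b)=0$. If $\kappa(x)\neq0$, equation \eqref{mode2} at $x$ reads $(s+b^2q)f'=\text{const}\cdot\Delta f$. The function $s+b^2q$ is nonzero at $\pm b$. At any zero its derivative is $\Delta>0$, so it has at most one zero. Uniqueness for linear equations, applied from both ends, forces $f\equiv0$. This contradicts Lemma \ref{dzero}. So $\kappa=V=0$ at $x$.

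\emph{Suppose $db\neq0$ and $(\kappa,V)\neq0$ near $x$.} Let $I:=(-b(x),b(x))$, and consider nearby points with $b>b(x)$. Multiply \eqref{mode2} by $b(b^2-s^2)\Delta^2m/\Phi$. The result is
\begin{multline}\label{poly1}
b(b^2-s^2)\Delta^2m\,(\mathcal Y-i\gamma_+)D+2(b^2-s^2)\Delta(m'+s\psi m)\,CD\\
+2b\Delta^2mD\,\mathcal Y(b^2-s^2)-\tfrac72b(b^2-s^2)\Delta mD\,\mathcal Y\Delta=0 .
\end{multline}
This holds on all of $I$, being trivial in the interior of $\{m=0\}$. It is a linear relation, with coefficients
\[
\kappa_+^2,\quad 2\kappa_+V_+,\quad V_+^2,\quad(\pa-i\gamma_+)\kappa_+,\quad(\pa-i\gamma_+)V_+,
\]
among five polynomials in $b$ whose coefficients are fixed functions of $s$. Under the formal substitution $b=\pm s$, only the third term survives, and it becomes
\[
-8s^5m\,(\kappa_+\mp qV_+)^2 .
\]
In the language of \S7, every syzygy therefore satisfies $c_1(\pm s)\mp c_2(\pm s)q+c_3(\pm s)q^2=0$ wherever $s\,m\neq0$. By Lemmas \ref{special}(a) and \ref{cont}, $q$ is analytic on $I$. By Lemma \ref{special}(b), it is the restriction of a rational function, again called $q$, and
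\[
\kappa_+=q(b)V_+=-q(-b)V_+
\]
for all but finitely many values of $b$. Hence $V_+\neq0$ at those points, and $q$ is odd. Write $q=sQ(s^2)$, with $Q$ rational and finite at $0$.

At each point, \eqref{poly1} is now a rational identity in $s$, so it holds for complex $s$. The zeros of $\Delta$ are given by $b^2=\Gamma(s^2):=s^2-1/\psi$. The rational function $\Gamma$ is nonconstant, since the $s$-derivative of the right side is $m/\psi^2$. For generic $b$, evaluate \eqref{poly1} at such a zero. There $D=C$ by \eqref{cd}, and $\Delta_s=-m/\psi$, so what remains is $-\frac72m^2C^2/\psi^2=0$. Thus $C=0$, which reads $Q(s^2)=2Q(b^2)+b^{-2}$. This holds for infinitely many $b$, so
\[
Q=\big(2Q(t)+1/t\big)\circ\Gamma .
\]
The right side has degree $(\deg Q+1)\deg\Gamma>\deg Q$, a contradiction.

The two cases show that $\kappa=V=0$ on a dense subset of $U$, and hence on $U$.

\subsubsection{The twist}

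Suppose $\Omega_0\neq0$ on a connected open set. There $\mathcal H$ is a contact distribution, so any function with zero derivative along $\mathcal H$ is constant. This applies to $b$. Then $\mathcal I=\Omega_0f(s)$, with $f$ nonconstant, and $Xs=bHu^2/\Delta$. The first Fourier mode of $X\mathcal I$ shows that $\Omega_0$ is constant, and the zeroth mode then gives $H=0$.

So $B$ is a Killing field of $\alpha$ that preserves $\beta$. It is therefore a Jacobi field along every $F$-geodesic. Since $Xs=0$, both $A_1$ and the $g$-length of $B$ are constant along geodesics. The Jacobi equation becomes $\ddot e+Ke=0$, that is, $K=\omega^2$. On the other hand, Lemma \ref{turn} gives $K=9\omega^2$ when $m(s)\neq0$. Thus $\omega=0$, contradicting $\Omega_0\neq0$. This completes the proof of \eqref{goal}.

\subsection{Summary}

\begin{proposition}\label{warp}
Near each point of $U$, we have $\alpha^2=dr^2+\rho(r)^2h$ and $\beta=b(r)\,dr$, where $h$ is a Riemannian metric in dimension $n-1$.
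\end{proposition}

\begin{proof}
By \eqref{goal}, locally $B=\nabla r$ and $b=b(r)$, and the level sets of $r$ are umbilic. It remains to show that $H$ depends only on $r$; then $\rho$ is defined by $H=\rho'/\rho$.

Put $T:=G-G_\alpha$. With $|$ the horizontal derivative of $\alpha$, the spray curvatures of $F$ and $\alpha$ are related by Berwald's formula (see \cite{BRS})
\[
R^i{}_k=\bar R^i{}_k+2T^i{}_{|k}-y^j(T^i{}_{|j})_{y^k}+2T^jT^i_{y^jy^k}-T^i_{y^j}T^j_{y^k}.
\]
Since $s_{ij}=0$, the vectors $T$, $\nabla_yB$ and $\nabla_BB$ lie in the span of $y$ and $B$. After contraction with $B^k$, so does every term containing $T$. So does the left side, because the flag curvature is scalar. Hence $\ip{\bar R(B,y)y}Z=0$ for $Z\perp w,B$. The part even in $w$ gives $\ip{\bar R(Z,w)B}w=0$. As $\bar R(Z,w)B=(ZH)w-(wH)Z$, we get $ZH=0$.
\end{proof}

\section{Metrics of scalar flag curvature}

\subsection{Three solutions of one equation}

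Work in the setting of Proposition \ref{warp}. The acceleration $\nabla_yy$ of an $F$-geodesic lies in the span of $y$ and $B$, with coefficients depending only on $(r,s)$. So a geodesic not tangent to $B$ has the form $(r,\bar\gamma(\tau))$, where $\bar\gamma$ is a unit speed geodesic of $h$, and the equations for $(r,\tau)$ do not involve $\bar\gamma$. By \eqref{rs} and \eqref{X},
\begin{equation}\label{tau}
\frac d{d\tau}=\frac\rho u\Big\{\sigma\,\pa_r+\frac{b'\sigma^2+bHu^2}\Delta\,\pa_s\Big\}
\end{equation}
on functions of $(r,s)$. By \eqref{up}, $L:=\rho up$ is constant along the geodesic. Define
\[
\eta:=\sigma\sqrt\Delta,\qquad
\zeta_1:=\frac{m\,(b^2-s^2)^2}{b\,\Delta^{3/2}},\qquad
\zeta_2:=\Big(\frac{\phi'}\phi-s\psi\Big)\frac{b^2-s^2}{b\sqrt\Delta}.
\]

\begin{lemma}\label{jac}
The metric $h$ has constant curvature $c$. Along the geodesics above, $\eta$ and $\zeta_1$ solve
\begin{equation}\label{ode}
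Y_{\tau\tau}+cY=0 .
\end{equation}
If $K$ is constant, then so does $\zeta_2$.
\end{lemma}

\begin{proof}
Put $J:=\rho\sqrt{\phi p}$, so that $\dot\tau=L/J^2$. A function $j=JY$ solves $\ddot\jmath+Kj=0$ if and only if $Y$ solves \eqref{ode}, with $c$ standing for the function $J^3(\ddot J+KJ)/L^2$.

Let $Z$ be an $h$-parallel unit normal field along $\bar\gamma$. Its $g$-length is $J$, and \eqref{spray} shows that $\dot Z$ is a multiple of $Z$ modulo $y$. So $Z/J$ is parallel in $TM/\R y$. By varying $\bar\gamma$, we see that every normal Jacobi field of $h$ is a Jacobi field of $F$. Its components in the fields $Z$ therefore solve \eqref{ode}. Thus every sectional curvature of $h$ along $\bar\gamma'$ equals $c$.

The axis $e$ is parallel, by \eqref{t} and \eqref{goal}. Translating $\tau$ produces the Jacobi field $\pa_\tau\equiv-(\rho\sigma/u)B\equiv-J\eta\,e$ modulo $y$. So $\eta$ solves \eqref{ode}. For $s\neq0$, this expresses $c=-\eta_{\tau\tau}/\eta$ in terms of $(r,s)$ alone. Fixing $(r,s)$, and varying the initial point and direction of $\bar\gamma$, shows that $h$ has constant curvature.

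Finally, \eqref{AZ} and \eqref{cartan} give $\ddot A_1+KA_1=0$, and also $\ddot A_2+KA_2=0$ if $K$ is constant. It remains to note that $\zeta_i=LA_i/J$.
\end{proof}

\subsection{When $b$ is constant}

\begin{proposition}\label{bconst}
On any open subset of $U$ where $b$ is constant, $\alpha$ is flat and $\beta$ is parallel.
\end{proposition}

\begin{proof}
Here $\eta$ and $\zeta_1$ depend only on $s$. They are linearly independent, because $\eta(\pm b)=\pm1$, whereas $\zeta_1(\pm b)=0$ and $\zeta_1\not\equiv0$. With $\mathcal A:=(bu/\Delta)\,d/ds$, both solve
\[
\rho'^2\,\mathcal A^2Y+\rho\rho''(\sigma/u)\,\mathcal AY+cY=0\quad\text{on }(-b,b),
\]
for every $r$. Suppose $\rho'\neq0$ on an interval.
\begin{itemize}
\item If $c=0$, the constant $1$ is a solution, hence a combination of $\eta$ and $\zeta_1$. The values at $\pm b$ rule this out.
\item Let $c\neq0$. A monic second order linear equation is determined by two independent solutions, so $c/\rho'^2$ is independent of $r$. Thus $\rho''=0$, and $\eta\mathcal A\zeta_1-\zeta_1\mathcal A\eta$ is constant. It tends to zero as $s\to b$, contradicting independence.
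\end{itemize}
Hence $\rho'\equiv0$, and then $c\eta=0$ gives $c=0$.
\end{proof}

\subsection{When $b$ is not constant}

Introduce the variables
\[
\mu:=b^{-2},\qquad z:=s^{-2},\qquad N:=\frac{-\psi}{1-s^2\psi},\qquad
\nu:=s^2-s^4\psi=\frac1{z-N}.
\]
In terms of these,
\begin{equation}\label{eta}
\eta^2=1-(z-\mu)\nu=\frac{\mu-N}{z-N}.
\end{equation}
Where $b'\neq0$, we use $\mu$ in place of $r$, and put $k(\mu):=Hb^3/b'=-d\log\rho^2/d\mu$.

\begin{proposition}\label{bvar}
Let $x\in U$, with $db\neq0$ at $x$. There are constants $k_1,k_2,k_3$ such that
\begin{equation}\label{psi}
N=-\frac{k_1z+k_2}{z+k_3},\qquad\text{that is,}\qquad
\psi=\frac{k_1+k_2s^2}{1+(k_1+k_3)s^2+k_2s^4},
\end{equation}
for $|s|<b(x)$. If $R$ is the inverse of this M\"obius map $z\mapsto N$, then $k=1/(\mu-R(\mu))$ at $x$. The Douglas tensor vanishes at $x$.
\end{proposition}

Equation \eqref{psi} is the one found by Shen \cite{S} under the assumption of projective flatness.

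\begin{proof}
Let $I:=(-b(x),b(x))$, and consider nearby points with $b>b(x)$. For $s\neq0$, equation \eqref{tau} shows that differentiation along geodesics with respect to $\mu$ is
\[
\delta:=\pa_\mu+\frac\Pi{\eta^2}\,\pa_z,\qquad \Pi:=1+k(z-\mu)=\frac{b'\sigma^2+bHu^2}{b'\sigma^2}.
\]
Also, $\mu_\tau^2=f(\mu)/(z-\mu)$ for a positive function $f$, and $\delta\log(z-\mu)=(k+\nu)/\eta^2$. So \eqref{ode} for $\eta$ becomes
\begin{equation}\label{E}
\delta^2\eta+\frac12\Big(\frac{f'}f-\frac{k+\nu}{\eta^2}\Big)\delta\eta+\frac cf\,(z-\mu)\,\eta=0 .
\end{equation}

\emph{Step 1: $z$ is a rational function of $N$.} We have $\delta(\eta^2)=\nu+\Pi\,(\eta^2)_z/\eta^2$. Multiplying \eqref{E} by $\eta^7$ therefore gives
\[
-\tfrac34\,\{(1-k\mu)+kz\}^2\,\{(\eta^2)_z\}^2+\eta^2(\cdots)=0 .
\]
Here $(\cdots)$ is a polynomial in $\mu$, $k$, $k'$, $f'/f$, $c/f$, whose coefficients are fixed functions of $s$. This is a relation of the kind treated in Lemma \ref{special}, with $t=\mu$ and $(a_0,a_1)=(1-k\mu,k)$.

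The formal substitution $\mu=N$ kills $\eta^2$ and turns $(\eta^2)_z$ into $-\nu N_z$. Moreover $dN/ds=-m/(1-s^2\psi)^2$. So every syzygy satisfies
\[
c_1(N)+c_2(N)z+c_3(N)z^2=0\qquad\text{wherever }m\nu\neq0 .
\]
Take the syzygy provided by Lemma \ref{special}(a), clear denominators, and multiply by $\nu$. Lemma \ref{cont} then shows that $\psi$ is analytic on $I$. By Lemma \ref{special}(b), $z=R(N)$ for a nonconstant rational function $R$, and
\[
k=\frac1{\mu-R(\mu)},\qquad \Pi=k\,(z-R(\mu)).
\]

\emph{Step 2: $R$ has degree one.} For fixed $\mu$, equation \eqref{E} divided by $\eta$ is now a rational identity in $N$, valid on the Riemann sphere. Suppose $\deg R\geqslant2$. By the Riemann--Hurwitz formula, $R$ has a finite critical value $a=R(N_0)$, with $N_0\in\C\cup\{\infty\}$. Choose a coordinate $v$ centered at $N_0$ such that $z=a+v^l$, with $l\geqslant2$. Then
\[
\delta=\pa_\mu+\frac{\Pi}{l\,\eta^2\,v^{l-1}}\,\pa_v .
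\]
For generic $\mu$, the function $\Pi$ is nonzero at $v=0$, and $(k+\nu)/\eta^2$ is regular there. We compare orders in $v$, using \eqref{eta}.
\begin{itemize}
\item If $N_0\neq a$, then $\nu$ is regular at $v=0$, with nonzero derivative. So $\eta=\eta_0+\eta_1v+\cdots$, with $\eta_0\eta_1\neq0$. The orders of $\eta$, $\delta\eta$, $\delta^2\eta$ are exactly $0$, $1-l$, $1-2l$.
\item If $N_0=a$, then $\eta^2$ has a simple pole. The three orders are exactly $-\frac12$, $\frac12-l$, $\frac32-2l$.
\end{itemize}
In both cases, nothing in \eqref{E} can cancel $\delta^2\eta$. Hence $R$ is a M\"obius map. Since $N$ is finite at $s=0$, it has the form \eqref{psi}.

\emph{Step 3: the spray.} By \eqref{psi}, $\mu-N=(\mu+k_1)(z-R(\mu))/(z+k_3)$. Here $\mu+k_1$ is the value of $\mu\Delta$ at $s=0$, so it is positive. Using $s^2\psi\,(z-N)=-N$, we find that for $s\in I$,
\[
\frac\psi\Delta\,r_{00}=\alpha^2\,\frac{b'\psi\,\sigma^4\,\Pi}{\eta^2}
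=\frac{b'\mu^2k}{\mu+k_1}\,(k_1\alpha^2+k_2\beta^2).
\]
By continuity this holds at $x$, for all $y$. As $s_{ij}=0$, the spray \eqref{spray} is quadratic modulo $y$ at $x$.
\end{proof}

\subsection{Summary}

\begin{theorem}\label{scalar}
Let $F$ be a strongly convex \ab-metric on a connected manifold of dimension $n\geqslant3$, and suppose that $F$ is not a Randers metric. Then $F$ has scalar flag curvature if and only if it is locally projectively flat. In that case, one of the following holds:
\begin{itemize}
\item[(a)] $\alpha$ is flat and $\beta$ is parallel, so that $F$ is locally Minkowski;
\item[(b)] $b$ is nonconstant, $U=\{b>0\}$, and \eqref{psi} holds for $|s|<\sup b$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume scalar flag curvature. Since $F$ is not Randers, $U$ is nonempty. Membership in $U$ depends only on the value of $b$. So if $db\equiv0$ on $U$, each component of $U$ is closed, and $U=M$. Proposition \ref{bconst} gives (a).

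Otherwise, Proposition \ref{bvar} shows that $m$ is analytic and not identically zero near $s=0$. Hence $U=\{b>0\}$. The values taken by $b$ at its noncritical points are dense in its range, so \eqref{psi} holds for $|s|<\sup b$. The Douglas tensor vanishes where $d(b^2)\neq0$, by Proposition \ref{bvar}. In the interior of the complement, $F$ is locally Riemannian or locally Minkowski, by Proposition \ref{bconst}. Thus the Douglas tensor vanishes on a dense set, hence everywhere. Douglas' theorem gives projective flatness, and also the converse implication.
\end{proof}

\section{Classification of \ab-metrics with constant flag curvature}

\subsection{The main theorem}

For a constant $a\neq0$, define on the Euclidean ball $|x|<1/|a|$ the metric
\[
F_a:=\frac{\big(\sqrt{(1-a^2|x|^2)|y|^2+a^2(x\cdot y)^2}+a\,x\cdot y\big)^2}
{(1-a^2|x|^2)^2\sqrt{(1-a^2|x|^2)|y|^2+a^2(x\cdot y)^2}} .
\]
It is an \ab-metric with $\phi=(1+s)^2$. Berwald \cite{Be} showed that $F_1$ has zero flag curvature. The other $F_a$ arise from $F_1$ by scaling and, for $a<0$, by reversing $y$.

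\begin{theorem}[Classification]\label{main}
A strongly convex \ab-metric $F$ on a connected manifold of dimension $n\geqslant3$ has constant flag curvature $K$ if and only if it belongs to one of the following families.
\begin{itemize}
\item[(R)] $F$ is the Randers metric obtained by Zermelo navigation from a Riemannian metric $h$ and a wind $W$ with $h(W,W)<1$. For some constant $\lambda$, the metric $h$ has constant curvature $K+\frac1{16}\lambda^2$, and $\mathcal L_Wh=-\lambda h$.
\item[(M)] $K=0$, and $F$ is locally Minkowski.
\item[(B)] $K=0$, and $F$ is locally isometric to $F_a$ for a unique $a\neq0$.
\end{itemize}
\end{theorem}

By \cite{BRS}, family (R) consists of exactly the Randers metrics of constant flag curvature $K$, and the pairs $(h,W)$ are listed there. Families (M) and (B) have $K=0$. So let $K$ be constant, and let $F$ be neither Randers nor locally Minkowski. Then Theorem \ref{scalar}(b) holds for every representation of $F$ as an \ab-metric. We deduce (B) in two stages.

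\subsection{The function $\phi$}

Replace $\alpha^2$ by $\phi(0)^2(\alpha^2+\psi(0)\beta^2)$, which is positive definite because $\Delta>0$ at $s=0$. This arranges $\phi(0)=1$ and $k_1=\psi(0)=0$. Thus
\[
\psi=k_2s^2/P,\qquad m=2k_2s/P^2,\qquad P:=1+k_3s^2+k_2s^4,\qquad k_2\neq0 .
\]
At a point where $b'\neq0$, start a geodesic with $s=0$ at $\tau=0$. Since $k\neq0$, we have $s_\tau\neq0$ there. Since $\psi$ is even, \eqref{tau} shows that $r$ is even in $\tau$ and $s$ is odd. The even and odd parts of a solution of \eqref{ode} are solutions, and every odd solution is a multiple of $\eta$.

Put $\iota:=(b^2-s^2)/(P\Delta)$. Then $\zeta_1=2k_2\iota^2\eta$ is odd, so $\iota$ is constant along the geodesic. Write $\phi(s)\phi(-s)=\Lambda(t)$, with $t=s^2$. The odd part of $\zeta_2$ is $\iota\eta\,P\,(\Lambda'/\Lambda-\psi)$. Hence, for small $t$ and some constant $k_0$,
\begin{equation}\label{Lambda}
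(1+k_3t+k_2t^2)\,\Lambda'=(k_0+k_2t)\,\Lambda .
\end{equation}
With $\varepsilon:=\phi'(0)$, the equation $\phi''=\psi p$ gives
\begin{align*}
\phi&=1+\varepsilon s+\tfrac1{12}k_2s^4-\tfrac1{30}k_2k_3s^6+O(s^8),\\
\Lambda&=1-\varepsilon^2t+\tfrac16k_2t^2-\tfrac1{15}k_2k_3t^3+O(t^4).
\end{align*}
The coefficients of $1$, $t^2$ and $t$ in \eqref{Lambda} yield, in turn,
\[
k_0=-\varepsilon^2,\qquad k_3=-\tfrac54\varepsilon^2,\qquad k_2=\tfrac38\varepsilon^4 .
\]
So $\varepsilon\neq0$, and we rescale $\beta$ to make $\varepsilon=2$. Now $P=(1-2s^2)(1-3s^2)$, and the finiteness of $\psi$ forces $3b^2<1$. The solution of $P\phi''=6s^2(\phi-s\phi')$ with our initial data is
\[
\phi=\frac{(\sqrt{1-2s^2}+s)^2}{\sqrt{1-2s^2}} .
\]
After replacing $\alpha^2$ by $\alpha^2-2\beta^2$, we have $F=(\alpha+\beta)^2/\alpha$, with $b<1$.

\subsection{The data $\alpha$ and $\beta$}

The remaining step is known \cite{Z,SYu}, but it follows quickly from Lemma \ref{jac}. Let $\phi=(1+s)^2$, and work where $b'\neq0$. Here $N=-2z/(z-3)$ and $R(\mu)=3\mu/(\mu+2)$. Integrating $k=1/(\mu-R(\mu))$ shows that $\rho$ is a constant multiple of $b(1-b^2)^{-3/2}$.

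Define $d>0$ by $d^2:=(b^2-s^2)/(1-s^2)$. Then $L^2$ is a constant multiple of $d^2/(1-d^2)^3$, so $d$ and $\Delta=1+2d^2$ are constant along geodesics. Along a geodesic that starts with $s=0$, the even part of $\zeta_2$ is $2d^2/(b\sqrt\Delta)$. Thus $1/b$ and $s/b$ both solve \eqref{ode}, and their Wronskian $s_\tau/b^2$ is constant. From
\[
(1-d^2)s^2=b^2-d^2,\qquad b_\tau=\frac{b'\rho\,s}{\sqrt{b^2-s^2}},\qquad
b^2-s^2=\frac{d^2(1-b^2)}{1-d^2},
\]
this Wronskian is a nonzero constant times $b'/(1-b^2)^2$. Hence $b'=a(1-b^2)^2$, with $a\neq0$ locally constant. Scale $h$ so that $\rho=|a|^{-1}b(1-b^2)^{-3/2}$. The same three formulae give $(1/b)_\tau^2=d^{-2}-b^{-2}$, so $c=1$.

Now consider the Riemannian metric and the 1-form
\[
\alpha_0^2:=(1-b^2)^3(\alpha^2-\beta^2),\qquad\beta_0:=(1-b^2)^2\beta,
\]
which are smooth on all of $M$. They determine $\alpha$ and $\beta$, since $\|\beta_0\|_{\alpha_0}=b$. Where $d(b^2)\neq0$, we have $\alpha_0^2=a^{-2}(db^2+b^2h)$ and $\beta_0=b\,db/a$. There $\alpha_0$ is flat, and the covariant derivative of $\beta_0$ is $a$ times the metric tensor of $\alpha_0$. In the interior of the complement $\beta$ is parallel, so this last equation holds with $a=0$. By density, it holds on $M$ with a single constant $a\neq0$. That interior is therefore empty, and $\alpha_0$ is flat everywhere.

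In suitable local coordinates, then, $\alpha_0=|y|$ and $\beta_0=a\,x\cdot y$. Solving for $\alpha$ and $\beta$ gives $F=F_a$. Finally, $F$ determines $a$: its odd and even parts are $2\beta$ and $\alpha+\beta^2/\alpha$, and $\alpha>|\beta|$. This proves Theorem \ref{main}. \qed

\section{Discussion of the hypotheses}

\subsection{Dimension two}

The following examples belong to the class studied in \cite{Ya2}. Fix constants $K$ and $C$. On the region where $v>1$ and $C-2Kv>0$, let
\[
F=\sqrt{\alpha(\alpha+\beta)},\quad
\alpha^2=\frac{v\,dv^2}{(v^2-1)(C-2Kv)}+v(v^2-1)\,d\tau^2,\quad
\beta=\frac{v^2-1}{\sqrt v}\,d\tau .
\]
Here $b^2=1-v^{-2}$. With $\chi:=v(1+s)$, we have $\phi p\Delta=(3\chi^2+1)/(4\chi v)$, so $F$ is strongly convex.

The momentum conjugate to $\tau$ is $(\chi^2-1)/(2\sqrt\chi)$, so $\chi$ is constant along geodesics. Put $j^2:=2v-\chi-\chi^{-1}=v^2(b^2-s^2)/\chi$. The normal component of the Jacobi field $\pa_\tau$ has squared length $\frac14(3\chi^2+1)j^2$. At unit speed, $\dot v^2=(C-2Kv)j^2$. Hence $\dot\jmath^2=C-2Kv$, and $\ddot\jmath+Kj=0$. So $F$ has constant flag curvature $K$.

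This $F$ is not Randers, because $F(y)F(-y)=\alpha\sqrt{\alpha^2-\beta^2}$ is not a quadratic form. For $K\neq0$, it lies in none of the families of Theorem \ref{main}.

\subsection{General \ab-metrics}

An $O(n)$-invariant Finsler metric on $\R^n$ has the form $|y|\,\phi(|x|^2,x\cdot y/|y|)$. It is thus a general \ab-metric, with $\alpha=|y|$ and $\beta=x\cdot y$.

\begin{theorem}\label{counter}
Let $f\not\equiv0$ be a smooth, bounded, odd function on $\R$ which vanishes near $0$, and suppose that $L(k):=k(1+f(k)^2)$ satisfies $L'>0$. For each $n\geqslant2$, the construction below gives a strongly convex, geodesically complete, $O(n)$-invariant Finsler metric on $\R^n$ with zero flag curvature. It is neither Randers nor locally projectively flat.
\end{theorem}

\begin{proof}
\emph{The construction.} On the punctured plane with coordinates $(k,t)=(\varrho\cos\theta,\varrho\sin\theta)$, and with $f=f(k)$, consider
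\[
Z:=(t-kf)\pa_k-(k+tf)\pa_t,\qquad \varpi:=(t-kf)\,dt+(k+tf)\,dk .
\]
The orbits of $Z$ solve $d\log\varrho/d\theta=f(\varrho\cos\theta)$. Since $f$ is bounded and odd, they are closed curves, symmetric under $k\mapsto-k$. Let $r(k,t)$ be the value of $\varrho$ at which the orbit meets the positive $t$-axis. Then $dr$ is a nowhere zero multiple of $\varpi$. Near the origin, and near the positive $t$-axis, $r=\varrho$.

Adjoin an angle $\tau$, and let $\pi(k,t,\tau)$ be the point of $\R^2$ with polar coordinates $(r,\tau)$. Put
\[
Y:=\pa_t+\frac k{\varrho^2}\,\pa_\tau,\qquad
\Theta:=dt+f\,dk+L\,d(\tau-\theta)=\frac{t+kf}{\varrho^2}\,\varpi+L\,d\tau .
\]
In the coordinates $(k,t,\tau-\theta)$, the field $Y$ is $\pa_t$. The first expression for $\Theta$ shows that it is a contact form with Reeb field $Y$. The second shows that it is a combination of $dr$ and $d\tau$.

Over each point of $\R^2\setminus0$, the vectors $\pi_*Y$ trace a closed curve, with tangent $\pi_*[Z,Y]$. This tangent is nonzero: $\varpi([Z,Y])=-L$, and at $k=0$ we have $d\tau([Z,Y])=1/t$. Furthermore,
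\[
\Theta(Y)=1,\qquad\Theta([Z,Y])=0,\qquad
\Theta([Z,[Z,Y]])=-d\Theta(Z,[Z,Y])\neq0 .
\]
So the curve turns monotonically about the origin and has nonzero curvature. It meets the axis $\dot\tau=0$ only twice, so it winds once. It is therefore the indicatrix of a strongly convex metric, whose Hilbert form is $\Theta$ and whose geodesic flow is generated by $Y$.

This metric is $O(2)$-invariant and Euclidean near the origin. Revolving its indicatrices about the radial direction gives a strongly convex $O(n)$-invariant metric $F$ on $\R^n$. Linear subspaces are totally geodesic, being fixed sets of isometries. The arclength $t$ runs over all of $\R$, with the geodesics $k=0$ passing through the Euclidean center. So $F$ is complete.

\emph{The curvature.} By continuity, it suffices to treat a geodesic in $\R^2$ with $k\neq0$, along which $\tau=\theta$. The fields $\pa_\tau$ and $\pa_k-(t/\varrho^2)\pa_\tau$ commute with $Y$, so they project to Jacobi fields. Their determinants with $\pi_*Y$, computed in the coframe $\varpi,d\tau$, are $t-kf$ and $-1$. Their normal components thus have the form $(t-kf)j$ and $-j$, with $j\neq0$. As these solve the same equation $\ddot\jmath+Kj=0$, the function $j$ is constant. The flag tangent to $\R^2$ therefore has zero curvature.

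Next let $E\perp\R^2$ be a Euclidean unit vector. The field $rE$ has $g$-length $\sqrt{L/\dot\tau}=\varrho\sqrt{1+f^2}$, and its direction is parallel, by reflection symmetry. Rotations supply the Jacobi field $r\cos\theta\,E$, whose length $|k|\sqrt{1+f^2}$ is constant. So the curvature operator annihilates $E$ as well, and $K=0$.

\emph{The remaining claims.} The metric $F$ equals $|y|$ on a neighborhood of the outward radial vectors. If it were Randers, it would be Euclidean, by analyticity in $y$. So it suffices to exclude projective flatness. If the Douglas tensor vanished, then $G^iy^j-G^jy^i$ would be a polynomial in $y$ vanishing on an open cone. All geodesics would then be straight lines. For $k>0$, the polar angle $\theta$ sweeps out $(-\pi/2,\pi/2)$, so the point nearest the origin would occur at $t=0$. But $\pa r/\pa t$ vanishes only at $t=kf(k)$. This would force $f\equiv0$.
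\end{proof}

\section{Appendix: Some algebra}

Let $I=(-b_1,b_1)$ be an interval of values of $s$ on which $m\not\equiv0$.

\subsection{Continuation}

\begin{lemma}\label{cont}
Let $f$ be $q$ or $\psi$. Suppose that a nonzero complex polynomial $P$ satisfies $P(s,f(s))=0$ at all points of $I$ where $m\neq0$. Then $f$ is analytic on $I$.
\end{lemma}

\begin{proof}
We may take $P$ real. Let $I'\subset I$ be a maximal open interval on which $P(s,f)=0$, chosen to contain a point where $m\neq0$. On $I'$, the function $f$ is smooth and semialgebraic, hence analytic \cite[\S8.1]{BCR}. The same holds for $m$, which is a rational expression in $s$, $f$ and its derivatives. By Puiseux's theorem, $m$ cannot vanish to infinite order at an endpoint of $I'$. If such an endpoint lay in $I$, then $m\neq0$ on a punctured neighborhood of it, and $I'$ would not be maximal. So $I'=I$.
\end{proof}

\subsection{Specialization}

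Let $E_1,\dots,E_l$ be polynomials in $t$ whose coefficients are functions of $s\in I\setminus0$. A \emph{syzygy} is an element $(c_i)\in\C[t]^l$ such that $\sum c_i(t)E_i(t,s)=0$ identically. In a syzygy, $t$ may be replaced by any function of $s$.

\begin{lemma}\label{special}
Suppose that, for infinitely many $t_0$, we are given relations $\sum\bar c_iE_i(t_0,\cdot)=0$ with constant coefficients, in which
\[
(\bar c_1,\bar c_2,\bar c_3)=(a_0^2,\,2a_0a_1,\,a_1^2)\neq0 .
\]
\begin{itemize}
\item[(a)] Some syzygy has $(c_1,c_2,c_3)\neq0$.
\item[(b)] Let $T$ and $Y$ be meromorphic on $I$, with $T$ nonconstant. Suppose every syzygy satisfies $c_1(T)+c_2(T)Y+c_3(T)Y^2=0$. Then $Y=R(T)$ for a rational function $R$. Apart from finitely many $t_0$, the given relations satisfy $a_0+a_1R(t_0)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Expand the coefficients of the $E_i$ in a basis of their linear span. The syzygies become the kernel of a matrix over $\C[t]$, and the relations at $t_0$ become the kernel of its value at $t_0$. Discard the zeros of a nonzero minor of maximal size. For the remaining $t_0$, Cramer's rule shows that every relation is the value of a syzygy. This proves (a).

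In (b), it follows that $Y$ has degree at most 2 over $\C(T)$. Suppose the degree is 2. Then every triple $(c_1,c_2,c_3)$ is a polynomial multiple of one fixed triple of coprime polynomials, whose discriminant is a nonzero polynomial. This is impossible, because $\bar c_2^{\,2}-4\bar c_1\bar c_3=0$ at infinitely many $t_0$. So $Y=R(T)$, and every syzygy satisfies $c_1+c_2R+c_3R^2=0$. Evaluating at $t_0$ gives $(a_0+a_1R(t_0))^2=0$.
\end{proof}

\end{document}
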